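\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tP}{\tilde P}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Finite-Size Factorization and Limits\\ of Inhomogeneous Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
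\noindent
Let $\W(\mu)$ be the fusion product of an arbitrary family $\mu$ of Kirillov-Reshetikhin modules of a simple Lie algebra $\g$, graded by the energy. For symmetric tensors of $\mathfrak{sl}_n$, a theorem of Hatayama et al.\ splits a certain large $\mu$ limit of the associated paths into a tensor product of crystals of integrable modules. We prove a form of this theorem that holds at finite $\mu$, for every $\g$ and without perfectness. The module $\W(\mu)$ embeds in a tensor product of integrable $\hat\g$-modules, and we compute exactly the lowest energy of the cokernel. We also find a second factorization, along the rows of $\mu$, with its exact range. Together they determine the limits of the graded characters along all sequences of $\mu$, including those of unbounded level.
\end{abstract}

{\em Contents}. {\em 0 Introduction}. {\em 1 Fusion products}. 1.1 Preliminaries. 1.2 Slices and configurations. 1.3 Evaluation of the character. {\em 2 Tensor product of fusion products}. 2.1 Decomposition along columns and rows. 2.2 Limit. 2.3 Proof. {\em 3 One dimensional sums}. 3.1 Paths. 3.2 Kostka-Foulkes polynomials. {\em 4 Discussion}.

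\setcounter{section}{-1}
\section{Introduction}

The Kostka-Foulkes polynomial $K_{\lambda\mu}(q)$ ties the combinatorics of tableaux to the representation theory of affine Lie algebras. Write $B_{(l)}$ for the crystal of the $l$-th symmetric tensor of $U'_q(\widehat{\mathfrak{sl}}_n)$. By a theorem of Nakayashiki and Yamada \cite{NY}, $K_{\lambda\mu}(q)$ counts, according to their energy, the classically highest elements of weight $\lambda$ in
\[
B_\mu=B_{(\mu_1)}\otimes\cdots\otimes B_{(\mu_m)}.
\]
The elements of $B_\mu$ are called inhomogeneous paths.

Hatayama, Kirillov, Kuniba, Okado, Takagi and Yamada \cite[Theorem 2.4]{HKKOTY} studied these paths for
\begin{equation}\label{old}
\mu=\mu^1+\cdots+\mu^s,\qquad \mu^J=(l_J^{L_J})\cup\nu^J.
\end{equation}
They let all $L_J-L_{J+1}$ tend to infinity, where $L_{s+1}=0$, and kept $l_J$, $\nu^J$ and $L_J \bmod n$ fixed. In this limit a path of finite energy above the ground state splits into $s$ independent paths. The energy is additive, and each factor is the crystal of an integrable module.

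Later work enlarged the class of tensor factors. Paths built from several perfect crystals were treated in \cite{OSS1}, and a non-perfect family of type $C_n^{(1)}$ in \cite{HKKOT}. Limits of fusion products were constructed in \cite{FoL} for a single level and in \cite{Fe} for $\mathfrak{sl}_2$. The closest results are those of Naoi \cite{N1,N2}. He realized products of Kirillov-Reshetikhin (KR) modules and crystals of various levels inside tensor products of highest weight ones, when all the factors are of perfect type. Without that hypothesis, Lenart and Scrimshaw \cite{LS} obtained a decomposition into Demazure crystals in the nonexceptional types.

Our aim is to remove the limit from the theorem of \cite{HKKOTY}, and then to remove every restriction on the way $\mu$ grows. We work with any simple Lie algebra $\g$ and any KR factors. The contents are as follows.

In Section \ref{s1} we realize the fusion product $\W(\mu)$ in a tensor product of level one modules of a simply laced algebra, and write its character as a fermionic sum divided by an infinite product.

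Section \ref{s2} contains the three main theorems. Theorem \ref{thm:col} cuts $\mu$ into blocks of columns and gives embeddings
\[
\W(\mu)\hookrightarrow\bigotimes_J\W(\mu^J)\hookrightarrow\bigotimes_J\V(\mu^J),
\]
where $\V(\mu^J)$ is an integrable $\hat\g$-module. It determines the first energy at which each map fails to be onto. For the paths above, cut after the columns $k_1<\dots<k_s=\mu_1$, the finite object agrees with the product of the limits up to the energy
\begin{equation}\label{introrange}
\min_{1\le J\le s}\Bigl(\Bigl\lfloor\frac{\mu'_{k_J}}n\Bigr\rfloor-\Bigl\lceil\frac{\mu'_{k_J+1}}n\Bigr\rceil\Bigr),
\end{equation}
and differs from it at the next energy. So the growth condition in \cite{HKKOTY} is necessary as well as sufficient. Theorem \ref{thm:row} is a second factorization, along rows. For the same paths it says that, if $n$ divides $i$ and $\mu_{i+1}>0$, the first $i$ rows decouple from the others up to the energy $\mu_i-\mu_{i+1}$, and not at the next energy. Theorem \ref{thm:lim} decides which sequences $\mu$ have convergent subsequences of characters, and computes the limits. Each limit is a product of series of four kinds, of which only one occurs in \cite{HKKOTY}. To our knowledge the exact ranges and this classification are new already for $\widehat{\mathfrak{sl}}_n$.

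In Section \ref{s3} we transfer the results to crystals and derive (\ref{introrange}). Section \ref{s4} records what remains open.

We end with a comment on other limits. Several stable limits of $K_{\lambda\mu}(q)$ are surveyed in \cite{Ki}. Here the rank is fixed, and the energy is always measured from the ground state.

\section{Fusion products}\label{s1}

\subsection{Preliminaries}

Let $\g=\n_-\oplus\mathfrak h\oplus\n_+$ be a complex simple Lie algebra of rank $r$, with set of nodes $I$. We use the usual notation $e_a,f_a,h_a,\alpha_a,\omega_a$ for $a\in I$, and $R\supset R_+$, $P$, $Q^\vee$ for the roots, the weight lattice and the coroot lattice. Long roots have square length $2$, and $t_a=2/(\alpha_a|\alpha_a)$. The untwisted affine algebra is $\hat\g\supset\g[t]$.

Put $x_+=\max(x,0)$ and $(q)_m=\prod_{i=1}^m(1-q^i)$, with $1/(q)_m=0$ for $m<0$. The lowest exponent of $q$ in a series $F$ is $\ord F$. Inequalities between series are coefficientwise.

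A {\em shape} is a family $\mu=(\mu^{(a)})_{a\in I}$ of partitions. A part $i$ of $\mu^{(a)}$ is a {\em row} $(a,i)$, and $i/t_a$ is its {\em width}. Let $\pi^{(a)}_i$ be the height of the $i$-th column of $\mu^{(a)}$, and set
\[
\gamma^{(a)}_i=\pi^{(a)}_1+\dots+\pi^{(a)}_i,\qquad \Lambda_\mu=\sum_a|\mu^{(a)}|\,\omega_a.
\]
To each row $(a,i)$ attach the graded limit of the KR module of highest weight $i\omega_a$. Let $\W(\mu)$ be the fusion product \cite{FeL} of these modules. It is a finite dimensional graded $\g[t]$-module. The {\em energy} of a homogeneous vector is the top degree of $\W(\mu)$ minus the degree of the vector. We write $F_\mu\in\Z[P][q]$ for the character of $\W(\mu)$ graded by the energy.

We shall use two known results.

\begin{theorem}[{\cite[Theorem B]{N3}}]\label{naoi}
The module $\W(\mu)$ is generated by a vector $v$ with the following defining relations. The vector $v$ has weight $\Lambda_\mu$ and is killed by $\n_+[t]$ and $t\mathfrak h[t]$. For $a\in I$ and $N\ge1$, the series $\bigl(\sum_{n\ge0}(f_a\otimes t^n)z^{-n-1}\bigr)^Nv$ has a pole of order at most $\gamma^{(a)}_N$ at $z=0$.
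\end{theorem}

Let $m=(m^{(a)}_i)_{a\in I,\,i\ge1}$ run over the finitely supported families of nonnegative integers. Let $A$ be the matrix with entries $(\alpha_a|\alpha_b)\min(t_bi,t_aj)$, indexed by $(a,i)$ and $(b,j)$. Put $p=\gamma-Am$ and
\begin{equation}\label{N}
N_\mu(q)=\sum_m q^{\frac12m\cdot Am-\gamma\cdot m}\prod_{a,i}\Biggl(e^{-im^{(a)}_i\alpha_a}\prod_{j=1}^{m^{(a)}_i}\frac{1-q^{p^{(a)}_i+j}}{1-q^j}\Biggr).
\end{equation}
This is a power series in the $e^{-\alpha_a}$ with coefficients in $\Z[q^{\pm1}]$. The Kirillov-Reshetikhin conjecture, proved by Hernandez, evaluates it at $q=1$.

\begin{theorem}[\cite{H}]\label{her}
$N_\mu(1)=e^{-\Lambda_\mu}\,F_\mu|_{q=1}\prod_{\alpha\in R_+}(1-e^{-\alpha})$.
\end{theorem}

\subsection{Slices and configurations}

Consider the nodes $(a,j)$ with $a\in I$ and $1\le j\le t_a$. Join $(a,j)$ to $(b,j')$ if $a$ and $b$ are adjacent and either $t_a\ne t_b$ or $j=j'$. This is the Dynkin diagram of a simply laced algebra $\tilde\g$. It is $\g$ itself in types $ADE$, and it is $D_{r+1},A_{2r-1},E_6,D_4$ for $B_r,C_r,F_4,G_2$ respectively. Permuting the labels $j$ at all short nodes simultaneously gives diagram automorphisms. Their fixed subalgebra is $\g$, with $f_a=\sum_jf_{a,j}$, and similarly for $e_a$ and $h_a$.

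Let $\tilde\alpha_{a,j},\tilde\omega_{a,j},\tP,\tQ$ refer to $\tilde\g$, and let $\xi\mapsto\bar\xi$ be the restriction $\tP\to P$. We identify $Q^\vee$ with the invariant part of $\tQ$. The coordinates of $\sigma\in\tQ$ in the basis of simple roots are written $\sigma_{a,j}$. The symbols $\le$, $\vee$, $\wedge$ on $\tQ$ are taken coordinatewise.

For dominant $\pi\in\tP$ and $\sigma\in\tQ$ put
\[
\Delta(\pi)=\min_{\xi\in\pi+\tQ}\tfrac12|\xi|^2,\qquad
\eps_\pi(\sigma)=\tfrac12|\pi-\sigma|^2-\Delta(\pi)\in\Z_{\ge0}.
\]
The shortest vectors of $\pi+\tQ$ form one Weyl group orbit. Its dominant element $\varpi$ is zero or minuscule. Let $\varpi'$ be its antidominant element. Then $\eps_\pi$ has a least zero $\tau^-(\pi)=\pi-\varpi\ge0$ and a greatest zero $\tau^+(\pi)=\pi-\varpi'$. A nonzero dominant element of $\tQ$ has positive coordinates. In particular this holds for $\tau^+(\pi)$ when $\pi\ne0$.

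The $k$-th {\em slice} of a shape $\mu$, and that of a family of integers $\tau=(\tau^{(a)}_i)$, are
\[
\pi_k=\sum_{a,j}\pi^{(a)}_{t_a(k-1)+j}\,\tilde\omega_{a,j}\in\tP,\qquad
\tau_k=\sum_{a,j}\tau^{(a)}_{t_a(k-1)+j}\,\tilde\alpha_{a,j}\in\tQ.
\]
The {\em level} $\lev\mu$ is the number of nonzero slices of $\mu$. In types $ADE$ a slice is just a column. Set
\[
E_\mu(\tau)=\sum_k\eps_{\pi_k}(\tau_k),\qquad \wt_\mu\tau=\sum_k\overline{\pi_k-\tau_k},\qquad m^{(a)}_i=\tau^{(a)}_i-\tau^{(a)}_{i+1}.
\]
We call $\tau$ a {\em configuration} if every $\tau^{(a)}$ is a partition, and then write $(q)_\tau=\prod_{a,i}(q)_{m^{(a)}_i}$. Expanding the squares gives
\begin{equation}\label{expand}
E_\mu(\tau)-E_\mu(0)=\sum_{a,i}\bigl((\tau^{(a)}_i)^2-\pi^{(a)}_i\tau^{(a)}_i\bigr)-\sum_{\{a,b\}}\sum_i\tau^{(a)}_{\lceil it_a/t_b\rceil}\tau^{(b)}_i,
\end{equation}
where $\{a,b\}$ runs over the pairs of adjacent nodes, written with $t_a\le t_b$. For a configuration the right side equals $\frac12m\cdot Am-\gamma\cdot m$.

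\begin{lemma}\label{lattice}
\begin{itemize}
\item[(1)] $\eps_\pi(\sigma\vee\sigma')\le\eps_\pi(\sigma')+\frac12|\sigma|^2-\frac12|\sigma\wedge\sigma'|^2$ for $\sigma,\sigma'\in\tQ$.
\item[(2)] Let $\tau$ be any family of integers on the first $K$ slices. Sorting each $\tau^{(a)}$ into weakly decreasing order does not increase $E_\mu(\tau)$.
\item[(3)] The families $\tau^\pm$ with slices $\tau^\pm(\pi_k)$ are configurations of energy $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The vectors $x=\sigma-\sigma\wedge\sigma'$ and $y=\sigma'-\sigma\wedge\sigma'$ are nonnegative with disjoint supports, so $(x|y)\le0$. Hence
\[
|\sigma\vee\sigma'|^2+|\sigma\wedge\sigma'|^2-|\sigma|^2-|\sigma'|^2=2(x|y)\le0.
\]
Moreover $(\pi|\sigma\vee\sigma')\ge(\pi|\sigma')$, since $\pi$ is dominant.

(2) Apply the rearrangement inequality to (\ref{expand}).

(3) By (2), the sorted form of $\tau^+$ has energy $0$, so it is entrywise at most $\tau^+$. It has the same sum of entries, so it equals $\tau^+$. The argument for $\tau^-$ is the same.
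\end{proof}

We shall often use (1) with $\sigma=0$, in the form
\begin{equation}\label{pos}
\eps_\pi(\sigma'\vee0)\le\eps_\pi(\sigma')-\tfrac12|\sigma'\wedge0|^2.
\end{equation}

\subsection{Evaluation of the character}

Define two elements of $\Z[P][[q]]$ by
\[
Z_\mu=\sum_\tau\frac{q^{E_\mu(\tau)}e^{\wt_\mu\tau}}{(q)_\tau},\qquad
\Pi=\prod_{\alpha\in R_+}\prod_{n\ge1}\frac1{1-q^ne^{-\alpha}},
\]
the sum being over all configurations.

Let $V=\bigoplus_{\xi\in\tP}S\otimes|\xi\rangle$ be the sum of the level one integrable modules of the affinization of $\tilde\g$, in the Frenkel-Kac realization \cite{FK}. Here $S$ is the Fock space of the Heisenberg algebra, and $|\xi\rangle$ has $L_0$-degree $\frac12|\xi|^2$. The algebra $\hat\g$ acts on $V$ with level one. For $K\ge\lev\mu$ put
\[
v_\mu=|\pi_1\rangle\otimes\dots\otimes|\pi_K\rangle\in V^{\otimes K},\qquad D(\mu)=U(\g[t])v_\mu,
\]
and define the energy on $V^{\otimes K}$ to be $L_0-\sum_k\Delta(\pi_k)$. Since $\g[t]$ kills $|0\rangle$, the module $D(\mu)$ does not depend on $K$.

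\begin{proposition}\label{char}
The assignment $v\mapsto v_\mu$ gives an isomorphism $\W(\mu)\simeq D(\mu)$ that preserves the energy, and $F_\mu=Z_\mu/\Pi$.
\end{proposition}

When all widths are integers, a realization of this kind is due to Naoi \cite{N1}. For simply laced $\g$ and $\lev\mu=1$, the ratio is the one studied by Mozgovoy \cite{M} in connection with Hausel's formula, and Step 3 below extends his identity. Step 2 follows the method of Feigin, Stoyanovsky and Georgiev \cite{FS,G}. The identity of Step 4 is known from principal subspaces (see \cite{BK} and the references there), and we include a short proof.

\begin{proof}
{\em Step 1: a surjection.} On $V^{\otimes K}$ we have
\[
f_a(z):=\sum_{n\in\Z}(f_a\otimes t^n)z^{-n-1}=\sum_{i=1}^{t_aK}x^{(a)}_i(z).
\]
For $i=t_a(k-1)+j$, the field $x^{(a)}_i$ is the vertex operator of $-\beta^{(a)}_i$, where $\beta^{(a)}_i$ is the root $\tilde\alpha_{a,j}$ in the $k$-th factor. Fields with the same $a$ commute, because $(\beta^{(a)}_i|\beta^{(a)}_{i'})=2\delta_{ii'}$. With $\beta_s=\beta^{(a_s)}_{i_s}$, the usual product formula reads
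\begin{multline}\label{vertex}
x^{(a_1)}_{i_1}(z_1)\cdots x^{(a_N)}_{i_N}(z_N)\,v_\mu
=\pm\prod_sz_s^{-\pi^{(a_s)}_{i_s}}\prod_{s<s'}(z_s-z_{s'})^{(\beta_s|\beta_{s'})}\\
\times\exp\Bigl(-\sum_{n\ge1}\sum_s\beta_s(-n)\frac{z_s^n}n\Bigr)\bigotimes_k|\pi_k-\tau_k\rangle,
\end{multline}
where $\tau^{(a)}_i$ is the number of $s$ with $(a_s,i_s)=(a,i)$.

Take all $a_s=a$ and all $z_s=z$. Only terms with distinct $i_s$ survive, so $f_a(z)^Nv_\mu$ has a pole of order at most $\gamma^{(a)}_N$. The current in Theorem \ref{naoi} differs from $f_a(z)$ by a power series in $z$ commuting with it, so it satisfies the same bound. The other relations hold because the $\pi_k$ are dominant. Hence $\W(\mu)$ maps onto $D(\mu)$.

Let $G_\mu$ be the character of $\W(\mu)$ in which degree $n$ is counted by $q^{E_\mu(0)-n}$. We have shown $\ch D(\mu)\le G_\mu$.

\smallskip
{\em Step 2: $Z_\mu\le\Pi\ch D(\mu)$.} Let $\mathcal P=U(\n_-[t,t^{-1}])v_\mu$. By the Poincar\'e-Birkhoff-Witt theorem, $\ch\mathcal P\le\Pi\ch D(\mu)$. Fix integers $n_a\ge0$ and take $K\ge\max n_a$. Order $I$, and let $\Phi$ be the product in this order of $n_a$ currents $f_a(z_s)$ for each $a$, applied to $v_\mu$. The coefficients of $\Phi$ lie in $\mathcal P$.

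Let $\tau$ be a configuration with $|\tau^{(a)}|=n_a$. Let $\phi$ be a homogeneous linear form supported on $S^{\otimes K}\otimes\bigotimes_k|\pi_k-\tau_k\rangle$. Then $\langle\phi,\Phi\rangle$ is a sum of terms (\ref{vertex}), all with this $\tau$ and with the same sign. In each term, $\phi$ replaces the exponential by a polynomial $g_\phi$ in the power sums $\sum_{(a_s,i_s)=(a,i)}z_s^n$. Every homogeneous polynomial $g$ in these power sums arises from a form of energy $E_\mu(\tau)+\deg g$. Multiplying $\langle\phi,\Phi\rangle$ by the product of the $z_s-z_{s'}$ with $s<s'$ and $a_s\ne a_{s'}$ gives a Laurent polynomial $\Psi_\phi$.

Let $\ev_\tau$ be the following specialization. Divide the variables of each node $a$ into strings, $m^{(a)}_i$ of them having length $i$, and set the variables in each string equal. A term (\ref{vertex}) survives only if the indices $i_s$ within each string are distinct. Therefore, for a form $\phi$ attached to $\tau'$, we have $\ev_\tau\Psi_\phi=0$ unless $\tau^{(a)}$ dominates $\tau'^{(a)}$ for every $a$.

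If $\tau'=\tau$, each string of length $i$ must carry the indices $1,\dots,i$. All surviving terms are then equal, and $\ev_\tau\Psi_\phi$ is a fixed nonzero Laurent polynomial times the specialization of $g_\phi$. The power sums attached to $(a,i)$ become the power sums over the strings of node $a$ and length at least $i$. These generate the ring of polynomials that are symmetric in the strings of each node and length. Its Hilbert series is $1/(q)_\tau$.

For each $\tau$, choose forms $\phi$ giving a homogeneous basis of this ring. In a linear relation among all the resulting $\Psi_\phi$, take $\tau$ minimal in the dominance order and apply $\ev_\tau$. This shows that there is no nontrivial relation. So the chosen forms are independent on $\mathcal P$, which proves the inequality.

\smallskip
{\em Step 3: conclusion when $Z_\emptyset=\Pi$.} The $q$-binomial theorem gives
\[
\prod_{j=1}^m\frac{1-q^{p+j}}{1-q^j}=\sum_{m'+m''=m}\frac{q^{pm''}}{(q)_{m'}\,(q)_{m''}|_{q\to q^{-1}}}.
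\]
Insert this in (\ref{N}). The exponent of $q$ becomes
\[
\tfrac12m'\cdot Am'-\gamma\cdot m'-\tfrac12m''\cdot Am''.
\]
Hence $N_\mu(q)=q^{-E_\mu(0)}e^{-\Lambda_\mu}Z_\mu(q)Z_\emptyset(q^{-1})$, as series in the $e^{-\alpha_a}$ over $\mathbb Q(q)$. Therefore
\[
X_\mu:=Z_\mu/Z_\emptyset=q^{E_\mu(0)}e^{\Lambda_\mu}N_\mu/N_\emptyset
\]
has coefficients in $\Z[q^{\pm1}]$. By Theorem \ref{her} it agrees with $G_\mu$ at $q=1$.

Assume $Z_\emptyset=\Pi$. Steps 1 and 2 give $\Pi(G_\mu-X_\mu)\ge0$. Suppose $G_\mu\ne X_\mu$, and take a maximal weight at which they differ. The difference there is a nonzero Laurent polynomial with nonnegative coefficients that vanishes at $q=1$, which is absurd. So $G_\mu=X_\mu$, and the inequalities of Steps 1 and 2 are equalities. Thus $\W(\mu)\simeq D(\mu)$. Lemma \ref{lattice} (3) shows that $\ord G_\mu=0$, so $G_\mu=F_\mu$. In particular, the top degree of $\W(\mu)$ is $E_\mu(0)$.

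\smallskip
{\em Step 4: $Z_\emptyset=\Pi$.} For $\mathfrak{sl}_2$ this is the dissection of partitions into successive Durfee squares, with $e^{-\alpha}$ counting the parts. So the proposition holds for $\mathfrak{sl}_2$.

For general $\g$, fix $a$ and put $\Pi_a=\prod_{n\ge1}(1-q^ne^{-\alpha_a})^{-1}$. In $Z_\emptyset$ fix all $\tau^{(b)}$ with $b\ne a$, and let $\beta=\sum_{b\ne a}|\tau^{(b)}|\alpha_b$. By (\ref{expand}), the coefficients of $-\tau^{(a)}_i$ in the exponent form a partition of $-\langle h_a,\beta\rangle$. So the sum over $\tau^{(a)}$ is an $\mathfrak{sl}_2$ series $Z$, with this partition as its column heights, times a factor invariant under the reflection $s_a$.

It follows that $Z_\emptyset/\Pi_a$ is $s_a$-invariant, as a series in the $e^{-\alpha_b}$ with $b\ne a$ whose coefficients are polynomials in $e^{-\alpha_a}$. The same is true of $\Pi/\Pi_a$. Hence $Z_\emptyset/\Pi$ is invariant under every $s_a$. Its support consists of nonpositive combinations of simple roots and is stable under the Weyl group, so it is $\{0\}$. The constant term is $1$.
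\end{proof}

\section{Tensor product of fusion products}\label{s2}

\subsection{Decomposition along columns and rows}

For dominant $\pi,\pi'\in\tP$ define
\begin{equation}\label{d}
d(\pi,\pi')=\min_{a\in I,\ \sigma,\sigma'\in\tQ}\bigl\{\eps_\pi(\sigma)+\eps_{\pi'}(\sigma')+(\sigma_{a,t_a}-\sigma'_{a,1}+1)_+\bigr\},
\end{equation}
and set $d_k(\mu)=d(\pi_k,\pi_{k+1})$. This number depends only on two adjacent slices. Proposition \ref{typeA} evaluates it for symmetric tensors.

For a shape of level $l\ge1$, let $\V(\mu)=U(\hat\g)v_\mu\subset V^{\otimes l}$. This is an integrable $\hat\g$-module of level $l$ in the category $\mathcal O$, graded by the energy. Put
\begin{equation}\label{theta}
\Theta_\mu=\frac1{(q)_\infty^{\,r}}\sum_\tau\frac{q^{E_\mu(\tau)}e^{\wt_\mu\tau}}{\prod_a\prod_{i<t_al}(q)_{m^{(a)}_i}}.
\end{equation}
Here $\tau$ has $l$ slices and runs over all integers $\tau^{(a)}_1\ge\dots\ge\tau^{(a)}_{t_al}$, negative values being allowed.

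\begin{theorem}\label{thm:col}
Let $\mu$ be any nonempty shape and let $0=k_0<k_1<\dots<k_s=\lev\mu$. Let $\mu^J$ be the shape with slices $\pi_{k_{J-1}+1},\dots,\pi_{k_J}$.
\begin{itemize}
\item[(1)] There are injections of $\g[t]$-modules
\[
\W(\mu)\hookrightarrow\bigotimes_{J=1}^s\W(\mu^J)\hookrightarrow\bigotimes_{J=1}^s\V(\mu^J),
\]
under which the energy is the sum of the energies of the factors.
\item[(2)] The lowest energy in the cokernel of the composite is exactly $\min_{J\le s}d_{k_J}(\mu)$. For $s\ge2$, the lowest energy in the cokernel of the first map is exactly $\min_{J<s}d_{k_J}(\mu)$.
\item[(3)] The character of $\V(\mu^J)$ is $\Theta_{\mu^J}$.
\end{itemize}
\end{theorem}

When $\V(\mu)$ is the vacuum module, (3) is the formula conjectured in \cite{KNS} and proved in general in \cite{BKP}. For $\widehat{\mathfrak{sl}}_n$ see also \cite[Section 4.2]{HKKOTY}.

Next we separate long rows from short ones. We write $\kappa\cup\nu$ for the shape whose rows are those of $\kappa$ and $\nu$ together.

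\begin{theorem}\label{thm:row}
Let $\kappa,\nu$ be nonempty shapes and $k=\lev\nu$. Let $L$ be the integer part of the least width in $\kappa$. Assume that $L\ge k$ and that the first slice of $\kappa$ lies in $\tQ$. Then
\[
\ord\,(F_\kappa F_\nu-F_{\kappa\cup\nu})=L-k+1.
\]
\end{theorem}

\subsection{Limit}

Let $(\mu_N)$ be an arbitrary sequence of shapes. Convergence will mean $q$-adic convergence in $\Z[P][[q]]$. Consider the following conditions, the first two of which are clearly necessary for the convergence of $F_{\mu_N}$.
\begin{itemize}
\item[(a)] The part of $\W(\mu_N)$ of energy at most $1$ has bounded dimension.
\item[(b)] For every $d$, the part of energy at most $d$ has bounded dimension.
\item[(c)] The number of distinct rows of $\mu_N$, and the number of its slices outside $\tQ$, are bounded.
\end{itemize}

Assume (c). After passing to a subsequence, we can label the distinct rows independently of $N$ with two properties. First, each row $(a,i)$ has constant $a$ and constant $i\bmod t_a$. Second, every width, every difference of widths and every multiplicity is constant or tends to $\pm\infty$. Call a row {\em heavy} if its multiplicity tends to infinity.

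Divide the rows into {\em groups}, two rows being in the same group if the difference of their widths is constant. Then cut each group between its slices $k$ and $k+1$ whenever it has a heavy row of width in the open interval $(k-1,k+1)$. The resulting nonempty shapes are the {\em pieces} of $\mu_N$.

Two more series are needed. The first is the character of the vacuum generalized Verma module,
\[
\Omega=(q)_\infty^{-r}\prod_{\alpha\in R}\prod_{n\ge1}(1-q^ne^\alpha)^{-1}.
\]
For the second, take a piece with slices $\eta,\dots,\eta,\pi_1,\dots,\pi_p$, where $\eta\in Q^\vee$, and write $\eta_a$ for the common value of the coordinates $\eta_{a,j}$. Extend the slices by $\pi_k=\eta$ for $k\le0$ and $\pi_k=0$ for $k>p$. Put
\begin{equation}\label{H}
H=\sum_\rho\frac{q^{E(\rho)}e^{\wt\rho}}{(q)_\rho}.
\end{equation}
The sum is over the weakly decreasing integer sequences $(\rho^{(a)}_i)_{i\in\Z}$ that equal $\eta_a$ for $i\ll0$ and $0$ for $i\gg0$. Finally, let $*$ denote the substitution $e^\lambda\mapsto e^{-\lambda}$.

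\begin{theorem}\label{thm:lim}
The conditions (a), (b) and (c) are equivalent. If they hold, then along a further subsequence the character of each piece converges, and $F_{\mu_N}$ converges to the product of these limits. The limit for a piece is as follows.
\begin{itemize}
\item[(I)] Bounded level and boundedly many rows: the piece is a fixed shape $\nu$, and the limit is $F_\nu$.
\item[(II)] Bounded level and unboundedly many rows: the limit is the series (\ref{theta}), with $(q)_\infty$ in place of each $(q)_m$ whose index tends to infinity. It is the character of an integrable $\hat\g$-module.
\item[(III)] Unbounded level and boundedly many rows: the limit is $H$.
\item[(IV)] Unbounded level $l$ and unboundedly many rows: the limit is $\Omega F_\nu^*$. Here $\nu$ is the fixed shape whose $a$-th diagram is the complement, rotated by $180^\circ$, of that of the piece in the rectangle with $\pi^{(a)}_1$ rows and $t_al$ columns.
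\end{itemize}
\end{theorem}

In the limit of \cite{HKKOTY} all the pieces are of kind (II).

\begin{example}
Let $\g=\mathfrak{sl}_2$ and $\mu_N=((2N)^2,N^{2N},2,1^{2N})$. The pieces are $(1)$, $(1^{2N+1})$, $((2N)^2)$ and $(N^{2N})$, one of each kind. Their limits are, in this order,
\[
e^{\omega}+e^{-\omega},\qquad
\frac1{(q)_\infty}\sum_{j\in\Z}q^{j(j+1)}e^{(2j+1)\omega},\qquad
\frac1{1-q}\sum_{j\in\Z}q^{|j|}e^{j\alpha},\qquad\Omega.
\]
The third is the character of the ring of functions on the nilpotent cone.
\end{example}

\subsection{Proof}

The proofs rest on five lemmas.

\begin{lemma}\label{growth}
Let $n_k$ be the number of rows of $\mu$ of width in $(k-1,k+1)$. There are positive constants $c,C$, depending only on $\g$, such that $cn_k-C\le d_k(\mu)\le C(n_k+1)$.
\end{lemma}

\begin{proof}
Put $g_a=(\pi_k|\tilde\omega_{a,t_a})-(\pi_{k+1}|\tilde\omega_{a,1})$. Substitute $\sigma=\pi_k-\xi$ and $\sigma'=\pi_{k+1}-\xi'$ in (\ref{d}). The inequality $\frac12|\xi|^2\pm(\xi|\tilde\omega)\ge-\frac12|\tilde\omega|^2$ gives $d_k\ge\min_ag_a-O(1)$. Taking $\xi,\xi'$ shortest gives $d_k\le(\min_ag_a)_++O(1)$.

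Now $g_a$ is a sum of contributions of the rows, and all $(\tilde\omega_{b,j}|\tilde\omega_{a,j'})$ are positive. A row of width at most $k-1$ contributes $0$. A row of width in $(k-1,k]$ contributes a positive amount. By the diagram symmetry, a row $(b,t_bk+j)$ with $j>0$ contributes $\sum_{j<j'\le t_b}(\tilde\omega_{b,j'}|\tilde\omega_{a,1})$. This is positive for $j<t_b$ and zero otherwise.
\end{proof}

\begin{lemma}\label{order}
Let $1\le k\le\lev\mu$. Let $\mu^1$ consist of the first $k$ slices of $\mu$, and $\mu^2$ of the remaining ones, if any. Then
\[
\ord\,(\Theta_{\mu^1}F_{\mu^2}-F_\mu)=d_k(\mu).
\]
\end{lemma}

\begin{proof}
Multiplying by $\Pi$, we may consider $\Theta_{\mu^1}Z_{\mu^2}-Z_\mu$. Take a term of (\ref{theta}) for $\mu^1$ and a configuration for $\mu^2$. Concatenate them to a family $\tau$, and put $m_a=\tau^{(a)}_{t_ak}-\tau^{(a)}_{t_ak+1}$. Then $\tau$ is a configuration exactly when all $m_a\ge0$.

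So $Z_\mu$ is obtained from $\Theta_{\mu^1}Z_{\mu^2}$ by replacing $(q)_\infty^{-r}$ with $\prod_a1/(q)_{m_a}$ in each term. The difference of these two factors has nonnegative coefficients and order $\min_a(m_a+1)_+$. Hence the order we seek is the minimum of
\begin{equation}\label{obj}
E_\mu(\tau)+(m_a+1)_+
\end{equation}
over all such $\tau$ and all $a$. Keeping only the slices $k$ and $k+1$ shows that this minimum is at least $d_k(\mu)$.

Conversely, let $(a,\sigma,\sigma')$ attain the minimum (\ref{d}). By (\ref{pos}) we may assume $\sigma'\ge0$. Put $\sigma$ and $\sigma'$ in the slices $k$ and $k+1$, and put $\tau^-(\pi_j)$ in every other slice $j$. Then (\ref{obj}) equals $d_k(\mu)$. Now sort the first $k$ slices and the remaining slices separately. This does not increase the energy, by Lemma \ref{lattice} (2), and it does not increase $m_a$. The result is an admissible $\tau$.
\end{proof}

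\begin{lemma}\label{strict}
If $\pi'\ne0$, then $d(\pi,\pi')<d(\pi,0)$.
\end{lemma}

\begin{proof}
Let $(a,\sigma,\sigma')$ attain $d(\pi,0)$, with $\sigma'\ge0$. Put $\theta=\tau^+(\pi')$, all of whose coordinates are positive. If $\sigma'\ne0$, then $\sigma'\wedge\theta\ne0$, and Lemma \ref{lattice} (1) gives
\[
\eps_{\pi'}(\sigma'\vee\theta)<\tfrac12|\sigma'|^2=\eps_0(\sigma').
\]
So the triple $(a,\sigma,\sigma'\vee\theta)$ proves the claim.

If $\sigma'=0$, use $(a,\sigma\vee0,\theta)$. This gives $d(\pi,\pi')\le\eps_\pi(\sigma\vee0)+(\sigma_{a,t_a})_+$. By (\ref{pos}) the right side is less than $\eps_\pi(\sigma)+(\sigma_{a,t_a}+1)_+$. Indeed, the second term is smaller if $\sigma_{a,t_a}\ge0$, and the first is smaller otherwise.
\end{proof}

The next argument is the standard one for Demazure modules; compare \cite{FoL,N1}.

\begin{lemma}\label{union}
$\ch\V(\mu)=\Theta_\mu$.
\end{lemma}

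\begin{proof}
Let $l=\lev\mu$ and choose a nonzero dominant $\eta\in Q^\vee$. Let $\mu[N]$ be the shape with slices $\pi_k+N\eta$ for $k\le l$. It is obtained by adding rows of width $l$. Shifting every $\tau_k$ by $N\eta$ shows that $\Theta_{\mu[N]}=\Theta_\mu$. By Lemmas \ref{growth} and \ref{order}, $F_{\mu[N]}$ tends to $\Theta_\mu$. It therefore suffices to show that the $D(\mu[N])$ increase and have union $\V(\mu)$.

The translation $T_\eta$ in the affine Weyl group of $\g$ sends $|\xi\rangle$ to a multiple of $|\xi+\eta\rangle$. Hence $D(\mu[N])\subset\V(\mu)$.

Let $\hat{\mathfrak b}$ be the Borel subalgebra of $\hat\g$, and $w_0$ the longest element for $\g$. The vector $u=w_0v_\mu$ is killed by $\n_-[t]$, and $D(\mu)=U(\hat{\mathfrak b})u$. Take a reduced word $T_{w_0\eta}=s_{i_p}\cdots s_{i_1}$ and put $u_j=s_{i_j}\cdots s_{i_1}u$. The positive roots made negative by $T_{w_0\eta}$ all have their root vectors in $\n_-[t]$. Hence $e_{i_j}u_{j-1}=0$.

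Consequently $U(\hat{\mathfrak b})u_j$ contains the module generated by $u_{j-1}$ under the $\mathfrak{sl}_2$ of the node $i_j$, and it is stable under this $\mathfrak{sl}_2$. The spaces $U(\hat{\mathfrak b})u_j$ thus increase from $D(\mu)$ to $D(\mu[1])$. Some $i_j$ is $0$, so $f_0D(\mu)\subset D(\mu[1])$. The same applies to each $\mu[N]$. The union is therefore stable under $\g[t]$ and $f_0$, and it contains $v_\mu$.
\end{proof}

For the last lemma, let $\kappa,\nu,k,L$ be as in Theorem \ref{thm:row}, but allow $\nu=\emptyset$ and $k=0$, with $L\ge1$. Let $\eta$ be the first slice of $\kappa$. It is invariant under the diagram symmetry, so its coordinates $\eta_a=\eta_{a,j}$ do not depend on $j$. Summing over configurations, put
\[
Y_\kappa=\sum_\rho\frac{q^{E_\kappa(\rho)}e^{\wt_\kappa\rho}}{(q)_\rho\prod_a(q)_{\eta_a-\rho^{(a)}_1}}.
\]
Only those $\rho$ with all $\rho^{(a)}_i\le\eta_a$ contribute.

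\begin{lemma}\label{rowlemma}
$\ord\,(Z_\nu Y_\kappa-Z_{\kappa\cup\nu})=L-k+1$.
\end{lemma}

\begin{proof}
Write $\pi^\kappa_j,\pi^\nu_j$ for the slices, and $\mu=\kappa\cup\nu$. We have $\pi^\kappa_j=\eta$ for $j\le L$ and $\pi^\nu_j=0$ for $j>k$. For $j>L$, the weight $\eta-\pi^\kappa_j$ is dominant and nonzero.

To a configuration $\tau$ assign the pair of configurations
\[
\sigma^{(a)}_i=(\tau^{(a)}_i-\eta_a)_+,\qquad \rho^{(a)}_i=\min(\tau^{(a)}_i,\eta_a).
\]
As $\tau=\sigma+\rho$, this is a weight preserving injection from the terms of $Z_\mu$ into the terms of $Z_\nu Y_\kappa$. We have $1/(q)_\tau\le1/((q)_\sigma(q)_\rho)$ and
\begin{equation}\label{cross}
E_\mu(\tau)-E_\nu(\sigma)-E_\kappa(\rho)=\sum_j(\pi^\nu_j-\sigma_j\,|\,\pi^\kappa_j-\rho_j).
\end{equation}
For each $j$, either $\pi^\nu_j=0$ or $\pi^\kappa_j=\eta$. So the $j$-th summand equals
\[
(\pi^\nu_j|\eta-\rho_j)+(\sigma_j|\eta-\pi^\kappa_j)-(\sigma_j|\eta-\rho_j).
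\]
This is nonnegative, because $\sigma_j$ and $\eta-\rho_j$ are nonnegative with disjoint supports.

Define the contribution of a pair $(\sigma,\rho)$ to be its term in $Z_\nu Y_\kappa$, minus the term of its preimage if it has one. By the above, each contribution is zero or has a positive lowest coefficient. The order of the total is therefore the least order of a contribution.

Fix a pair. Let $j_0$ be the largest $j>k$ with $\sigma_j\ne0$, or $k$ if there is none. Let $j_1$ be the least $j\le L$ with $\rho_j\ne\eta$, or $L+1$ if there is none. By monotonicity, each slice $k<j\le j_0$ of $\sigma$ and each slice $j_1\le j\le L$ of $\rho$ has energy at least $1$. So
\[
E_\nu(\sigma)+E_\kappa(\rho)\ge(L-k)+(j_0+1-j_1).
\]
If $j_1\le j_0$, the contribution has order at least $L-k+1$.

If $j_1>j_0$, then $\rho_j=\eta=\pi^\kappa_j$ for $j\le j_0$, and $\sigma_j=0=\pi^\nu_j$ for $j>j_0$. So the pair has a preimage and (\ref{cross}) vanishes. For $j_1=j_0+1$ the lowest terms cancel, and the order is again at least $L-k+1$. For $j_1>j_0+1$, the slice $j_0+1$ has $\sigma_{j_0+1}=0$ and $\rho_{j_0+1}=\eta$. The two denominators then coincide, and the contribution is zero.

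It remains to find a contribution of order $L-k+1$. Choose a node $a$ with $t_a=1$. Let $\sigma_j=\tau^+(\pi^\nu_j)$ for $j\le k$, let $\sigma_j=\tilde\alpha_{a,1}$ for $k<j\le L+1$, and let the other slices vanish. This is a configuration of energy $L-k+1$. Let $\rho$ be the configuration $\tau^-$ of $\kappa$. Then $\eta-\rho_{L+1}$ is dominant and nonzero, so its coordinate at $(a,1)$ is positive. Since that of $\sigma_{L+1}$ is positive too, the pair has no preimage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:col}]
We have $v_\mu=v_{\mu^1}\otimes\dots\otimes v_{\mu^s}$ and $D(\mu^J)\subset\V(\mu^J)$. So (1) follows from Proposition \ref{char}. Part (3) is Lemma \ref{union}.

For (2), consider first a single cut at $k<\lev\mu$. Then
\[
F_{\mu^1}F_{\mu^2}-F_\mu=(\Theta_{\mu^1}F_{\mu^2}-F_\mu)-(\Theta_{\mu^1}-F_{\mu^1})F_{\mu^2}.
\]
By Lemma \ref{order}, the two terms have orders $d(\pi_k,\pi_{k+1})$ and $d(\pi_k,0)$. The first is smaller by Lemma \ref{strict}. So the cokernel starts at the energy $d_k(\mu)$.

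For a composite of injections, the lowest energy of the cokernel is the minimum of the lowest energies of the individual cokernels. Making the cuts one at a time gives the assertion on the first map. By Lemmas \ref{order} and \ref{union}, the cokernel of the second map starts at $\min_Jd(\pi_{k_J},0)$. This number $d(\pi_{k_J},0)$ exceeds $d_{k_J}(\mu)$ for $J<s$ and equals it for $J=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:row}]
By Proposition \ref{char},
\[
\Pi^2(F_\kappa F_\nu-F_{\kappa\cup\nu})=\Pi\,(Z_\nu Y_\kappa-Z_{\kappa\cup\nu})-Z_\nu(Z_\emptyset Y_\kappa-Z_\kappa).
\]
By Lemma \ref{rowlemma} the two terms have orders $L-k+1$ and $L+1$, and $k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
Clearly (b) implies (a). Assume (a). Since $Z_\mu=\Pi F_\mu$, the sum of the coefficients of $q^0$ and $q^1$ in $Z_{\mu_N}$ is bounded.

For each $j\ge0$, take $\tau^+$ on the first $j$ slices and $\tau^-$ on the others. This is a configuration of energy $0$. The number of distinct configurations so obtained exceeds the number of slices outside $\tQ$, which is therefore bounded.

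Next, the term $\tau^+$ contributes to the coefficient of $q^1$ the number of its nonzero $m^{(a)}_i$. If $\pi_j\ne\pi_{j+1}$ and both lie in $\tQ$, then $\tau^+_j\ne\tau^+_{j+1}$, so some $m^{(a)}_i$ in these two slices is nonzero. Hence the number of $j$ with $\pi_j\ne\pi_{j+1}$ is bounded. A row $(a,i)$ forces this inequality at $j=\lceil i/t_a\rceil$. This proves (c).

Now assume (c). We prove the statements about limits. They show that every subsequence has a convergent subsequence, which gives (b).

Let $\kappa$ be the group of largest widths, and suppose that these tend to infinity. The first slice of $\kappa$ occurs an unbounded number of times among the slices of $\mu_N$. By (c) it lies in $\tQ$ for large $N$. If other groups exist, Theorem \ref{thm:row} separates $\kappa$ from them with an error that tends to zero, and the remaining shape again satisfies (c). By induction we may treat each group separately. Theorem \ref{thm:col} and Lemma \ref{growth} then reduce the problem to the pieces.

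By the choice of the cuts, a piece of level $l$ with unboundedly many rows has heavy rows of width greater than $l-1$. Lemmas \ref{growth} and \ref{order} allow us to replace its character by its series $\Theta$. A piece of unbounded level is the first piece of its group. Its first $L$ slices equal some $\eta\in Q^\vee$, where $L\to\infty$, and a fixed number $p$ of slices follow. Case (I) needs no proof.

(II) Pass to a subsequence on which the classes $\pi_k+\tQ$ are constant, and write (\ref{theta}) in the variables $\xi_k=\pi_k-\tau_k$. Each $m^{(a)}_i$ is a function of the $\xi_k$ plus a number depending only on the shape. This number lies in a discrete set, and it is bounded below because $\tau^+$ is a configuration. On a further subsequence it is constant or tends to infinity, which gives the stated limit. By Lemma \ref{union}, each $\Theta$ is the character of an integrable module. The multiplicities of its irreducible summands with highest vector of energy at most $d$ are determined by $\Theta$ modulo $q^{d+1}$. So they stabilize, and the limit is such a character too.

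(III) Call the piece $\kappa$. Lemma \ref{rowlemma} with $\nu=\emptyset$ gives $F_\kappa\equiv Y_\kappa$ modulo $q^{L+1}$. In both $Y_\kappa$ and $H$, a term of energy less than $L$ has $\rho$ equal to $\eta$ in the first of the $L$ repeated slices. These terms are the same in the two sums. Hence $Y_\kappa\equiv H$ modulo $q^L$.

(IV) All heavy rows of the piece have width exactly $l$, since otherwise there would be an earlier cut. So the complement $\nu$ is fixed. A term $\tau$ of (\ref{theta}) of energy less than $L$ has $\tau_j=\eta$ for some $j\le L$. Let $\sigma$ be the configuration $(\tau-\eta)_+$, and let $\sigma'$ be $(\eta-\tau)_+$ read from right to left. Reversing the labels within a slice is a diagram automorphism. So the term has energy $E_\emptyset(\sigma)+E_\nu(\sigma')$, weight $\wt_\emptyset\sigma-\wt_\nu\sigma'$ and denominator $(q)_\sigma(q)_{\sigma'}$.

Conversely, a pair $(\sigma,\sigma')$ of total energy less than $L$ has fewer than $L+p$ nonzero slices in all, so it arises from a unique $\tau$. Therefore, modulo $q^L$,
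\[
\Theta\equiv(q)_\infty^{-r}Z_\emptyset Z_\nu^*=(q)_\infty^{-r}\,\Pi\,\Pi^*F_\nu^*=\Omega F_\nu^*.\qedhere
\]
\end{proof}

\section{One dimensional sums}\label{s3}

\subsection{Paths}

Let $\g$ be of type $A$, $B$, $C$ or $D$. The KR crystals $B^{a,i}$ exist \cite{OS}. Let $B_\mu$ be their tensor product over the rows of $\mu$, in order of decreasing width. We normalize the energy $E(p)$ of a path so that its minimum is $0$ and its maximum is taken on the path of highest weight.

The one dimensional sums of $B_\mu$ equal the fermionic forms of \cite{HKOTY}, by \cite{OSS2}. These forms are the graded multiplicities in $\W(\mu)$, by \cite{AK,DK}; see \cite[Theorem 7.1]{N1}. Thus
\begin{equation}\label{XM}
F_\mu=\sum_{p\in B_\mu}q^{E(p)}e^{\wt p}.
\end{equation}
Let $\mathcal B(\mu)$ be the crystal of $\V(\mu)$, that is, the disjoint union of the crystals of its irreducible summands.

\begin{corollary}\label{cor}
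\begin{itemize}
\item[(1)] Parts (1) and (2) of Theorem \ref{thm:col} hold for injections of classical crystals $B_\mu\to\bigotimes_JB_{\mu^J}\to\bigotimes_J\mathcal B(\mu^J)$.
\item[(2)] Suppose that all widths are integers, as is always the case in types $A$ and $D$. Put $l=\lev\mu$ and $l_J=\lev\mu^J$. The maps can then be chosen to be embeddings of full subgraphs
\[
u_{l\Lambda_0}\otimes B_\mu\to\bigotimes_J(u_{l_J\Lambda_0}\otimes B_{\mu^J})\to\bigotimes_J\mathcal B(\mu^J),
\]
the $0$-arrows included. Here $J$ decreases from left to right.
\item[(3)] In Theorem \ref{thm:row}, the classical crystals $B_{\kappa\cup\nu}$ and $B_\kappa\otimes B_\nu$, the latter with additive energy, are isomorphic in each energy up to $L-k$. They are not isomorphic in the energy $L-k+1$.
\end{itemize}
\end{corollary}

\begin{proof}
A finite normal classical crystal is determined by its character. So (1) and (3) follow from (\ref{XM}).

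For (2), let $\ell_1\le\dots\le\ell_p$ be the widths of the rows. Naoi \cite[Theorem 1.1]{N2} identifies $u_{l\Lambda_0}\otimes B_\mu$, as a full subgraph and up to a shift of the energy, with the union of Demazure crystals
\[
S_\mu=\mathcal F_p\bigl(u_{(\ell_p-\ell_{p-1})\Lambda_0}\otimes\cdots\otimes\mathcal F_2\bigl(u_{(\ell_2-\ell_1)\Lambda_0}\otimes\mathcal F_1(u_{\ell_1\Lambda_0})\bigr)\cdots\bigr).
\]
If the $j$-th row has node $a$, then $\mathcal F_j$ is the Demazure operation of the translation by $t_aw_0\omega_a$. It consists of a diagram automorphism followed by closures under a sequence of the $\tilde f_i$. In particular $\mathcal F_j(X\otimes Y)\subset\mathcal F_jX\otimes\mathcal F_jY$.

For a cut at $k$, let $j$ be the first index with $\ell_j>k$, and put $\ell_0=0$. Replace $u_{(\ell_j-\ell_{j-1})\Lambda_0}$ by $u_{(\ell_j-k)\Lambda_0}\otimes u_{(k-\ell_{j-1})\Lambda_0}$. Applying the inclusion above to $\mathcal F_j,\dots,\mathcal F_p$ gives $S_\mu\subset S_{\mu^2}\otimes S_{\mu^1}$. The energy is not shifted, since it is additive on the paths of highest weight. Iterating gives the first map.

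In the notation of Lemma \ref{union}, $S_{\mu[N]}$ is obtained from $S_\mu$ by applying the operation of $T_{w_0\eta}$ $N$ times. A reduced word of this translation contains every simple reflection. So the sets $S_{\mu[N]}$ exhaust the connected components that meet $S_\mu$. Their union has the character $\Theta_\mu$, and is therefore $\mathcal B(\mu)$. This gives the second map. The exact ranges follow by counting.
\end{proof}

\subsection{Kostka-Foulkes polynomials}

Let $\g=\mathfrak{sl}_n$ and let all rows have the node $1$. Then $\mu$ is an ordinary partition and $\pi_k=\mu'_k\omega_1$. Up to a power of $q$, the character $F_\mu$ is $\sum_\lambda K_{\lambda\mu}(q)s_\lambda(x_1,\dots,x_n)$.

\begin{proposition}\label{typeA}
In this case $d_k(\mu)=\lfloor\mu'_k/n\rfloor-\lceil\mu'_{k+1}/n\rceil+1$.
\end{proposition}

\begin{proof}
Put $u=\lfloor\mu'_k/n\rfloor$ and $u'=\lceil\mu'_{k+1}/n\rceil$, so that $u\ge u'-1$. Parametrize $\sigma$ by $c\in\Z^n$ with $\sum c_i=\mu'_k$, through $\sigma_a=c_{a+1}+\dots+c_n$. Parametrize $\sigma'$ likewise by $c'$ with $\sum c'_i=\mu'_{k+1}$. Then
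\[
\eps_{\pi_k}(\sigma)=\sum_i\binom{c_i-u}2,\qquad \eps_{\pi_{k+1}}(\sigma')=\sum_i\binom{u'-c'_i}2,
\]
because in each case the two sides differ by a constant and have minimum $0$.

For every integer $x$ we have $\binom x2\ge(-x)_+$. So the expression in (\ref{d}) is at least $(n-a)(u-u')+1$. This is at least $u-u'+1$ if $u\ge u'$, and the same bound is trivial if $u=u'-1$. Equality holds for $a=n-1$ and vectors $c,c'$ of energy $0$ with $c_n=u$ and $c'_n=u'$.
\end{proof}

This proves (\ref{introrange}). For the shapes (\ref{old}), the module $\V(\mu^J)$ depends on $L_J$ only modulo $n$, and its character is the limit of $F_{\mu^J}$. It is therefore the module found in \cite{HKKOTY}. The factorization, the additivity of the energy and the identification of the factors in their theorem follow by letting (\ref{introrange}) tend to infinity. In the present case, condition (c) says that $\mu_N$ has boundedly many distinct parts and boundedly many columns of height not divisible by $n$.

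\begin{example}
Let $n=3$ and $\mu=(2,2,1,1)$, and cut after the first column. Then $d_1(\mu)=1$. At $x_i=1$ we find
\[
F_\mu=9+36q+\cdots,\qquad F_{(1^4)}F_{(1^2)}=(3+9q+\cdots)(3+6q)=9+45q+\cdots.
\]
\end{example}

\begin{example}
Let $\g=C_2$ and let $\mu$ be the single row $(1,3)$, where $1$ is the short node. Its width is $3/2$, so the crystal is not perfect. The slices are $\tilde\omega_{1,1}+\tilde\omega_{1,2}$ and $\tilde\omega_{1,1}$, and $d_1(\mu)=1$. The graded dimensions are $4+20q$ for $\W(\mu)$ and $4(1+10q)$ for $\W(\mu^1)\otimes\W(\mu^2)$.
\end{example}

\section{Discussion}\label{s4}

Theorems \ref{thm:col}, \ref{thm:row} and \ref{thm:lim} hold for every untwisted affine type and every family of KR modules. The twisted types are not treated here. For exceptional $\g$ our statements concern the fusion products. Parts (1) and (3) of Corollary \ref{cor} extend to any case in which the crystals exist and (\ref{XM}) holds.

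Two refinements remain unproved. We have controlled the $0$-arrows only for perfect factors. Also, the factorization along rows is established for graded $\g$-modules and classical crystals, and not for $\g[t]$-modules.

\end{document}
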